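# Positivity of bihomogeneous polynomials and compactness in the $\bar\partial$-Neumann problem

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns a Hermitian analogue of Hilbert's seventeenth problem. Call a bihomogeneous polynomial $f(z,\bar z)$ on $\mathbf C^n$, $n\ge2$, *positive* if it is positive away from the origin. Call it a *squared norm* if it equals $|h(z)|^2$ for a holomorphic homogeneous polynomial mapping $h$. Quillen [Q], and later Catlin and D'Angelo [CD1], showed that $|z|^{2d}f$ is a squared norm when $f$ is positive and $d$ is large.

Let $\Omega$ be a bounded circled domain. Let $V_d\subset L^2(\Omega)$ be the space of holomorphic homogeneous polynomials of degree $d$, and let $\Phi^d$ be an orthonormal basis of it. Put $K_d=|\Phi^d|^2$. We say that $\Omega$ has the *positivity property* if, for each positive $f$, the product $fK_d$ is a squared norm for all large $d$.

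The main theorem of [CD2] establishes this property for smoothly bounded pseudoconvex circled domains of finite type. As its authors observe, the proof needs only compactness of the $\bar\partial$-Neumann operator $N$ on $(0,1)$-forms; for nonsmooth boundaries see [FS2, Proposition 4]. The papers [CD3] and [V] treat powers of positively curved metrics. For the ball, To and Yeung [TY] and Drouot and Zworski [DZ] bound $d$ linearly in terms of
$$\kappa(f)=\max_{|z|=1}f\Big/\min_{|z|=1}f .$$
We know of no earlier necessary condition, and of no earlier bound for $d$ on weakly pseudoconvex domains. Here we give a necessary and sufficient condition. We also determine, up to a constant factor, how large $\kappa(f)$ may be in each degree.

The proof in [CD2] uses that $0\in\Omega$. A pseudoconvex circled domain containing $0$ is *balanced*, that is, invariant under multiplication by scalars of modulus at most one. A bounded balanced domain is $\{\rho<1\}$, where the Minkowski function $\rho$ satisfies $\rho(tz)=|t|\rho(z)$ and is comparable to $|z|$. It is pseudoconvex exactly when $\log\rho$ is plurisubharmonic.

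Let $L_d\subset L^2(\Omega)$ consist of the functions with $v(tz)=t^dv(z)$ for $t\in\mathbf C^*$. We call such a function Lipschitz if it is so on the unit sphere. Define
$$\lambda_d=\inf\big\{\,\big\||z|\,\bar\partial v\big\|^2:\ v\in L_d \text{ Lipschitz},\ v\perp V_d,\ \|v\|=1\big\}.\tag{1}$$
Write $P$ for the Bergman projection onto $A^2(\Omega)$. Our results are as follows.

**Theorem 1.** Let $\Omega\subset\mathbf C^n$ be any bounded pseudoconvex domain. Then $N$ is compact if and only if the commutators $[P,\bar z_j]$, $1\le j\le n$, are compact.

**Theorem 2.** Let $\Omega$ be a bounded pseudoconvex balanced domain, and let $m\ge4$. There are $c,C>0$ such that the following hold for every $d\ge2$.

1. If $f$ is positive of bidegree $(m,m)$ and $\kappa(f)\le c\lambda_d$, then $fK_d$ is a squared norm.
2. There is a positive $f$ of bidegree $(m,m)$ with $\kappa(f)\le C\lambda_d$ for which $fK_d$ is not a squared norm.

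The domain has the positivity property if and only if $\lambda_d\to\infty$.

**Theorem 3.** A bounded balanced domain with continuous Minkowski function has the positivity property if and only if it is pseudoconvex and $N$ is compact.

**Theorem 4.** A smoothly bounded pseudoconvex balanced domain is of finite type if and only if, for a fixed $m\ge4$, the degree needed for positive $f$ of bidegree $(m,m)$ is bounded by a constant times a power of $\kappa(f)$. For a domain of type $\tau$ in $\mathbf C^2$, the best exponent is $\tau/2$.

Theorem 2 is the main result, and it assumes no boundary regularity. In Section IV we exhibit a domain to which it gives the positivity property although $N$ is not compact.

Theorem 1 is the converse of [CD2, Proposition 1]. It answers a question of D'Angelo (see [CS, Question 1]) and of Fu and Straube [FS2, Remark 2]. It was known for convex domains [FS1, FS2] and for smooth Hartogs domains in $\mathbf C^2$ [SZ]. Çelik and Şahutoğlu [CS] proved the analogue for forms of higher degree and left the case of functions open.

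Several ideas are borrowed. Part 1 of Theorem 2 is a quantitative form of the commutator argument in [CD2]. Weights with large Hessian were used to localize Hankel operators in [Sa]. The study of compactness through spectral gaps of Fourier modes is familiar from Hartogs domains [CF, SZ].

## I. Facts about compact commutators

We write $|\cdot|$ for Euclidean length, and $\|\cdot\|$ for both the $L^2(\Omega)$ norm and the operator norm. We use Hörmander's theorem [Ho, De] in the following form. Let $D$ be pseudoconvex, let $\phi$ be plurisubharmonic on $D$, and let $\psi$ be smooth and strictly plurisubharmonic. Let $|\alpha|_\psi$ denote length with respect to the complex Hessian of $\psi$. If $\alpha$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial u=\alpha$ has a solution with
$$\int_D|u|^2e^{-\phi-\psi}\le\int_D|\alpha|_\psi^2\,e^{-\phi-\psi},\tag{2}$$
provided the right side is finite.

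On a bounded pseudoconvex domain put $S=\bar\partial^*N$, so that $I-P=S\bar\partial$. Two further facts are known. The operator $N$ is compact if and only if $S$ is compact [CS, Remark 1]. If $S$ is compact, then so are the $[P,\bar z_j]$ [FS2, Proposition 4].

**Lemma 1.** Let $\Omega$ be bounded and pseudoconvex, and let $r>0$. There are finitely many smooth functions $w_j$ and a constant $C_r$ such that
$$\|v\|^2\le C_nr^2\|\bar\partial v\|^2+C_r\sum_j\|[P,w_j]v\|^2\tag{3}$$
for all $v\perp A^2(\Omega)$ in the domain of $\bar\partial$. Here $C_n$ depends only on $n$.

*Proof.* Let the $p_j$ be the points of $r\mathbf Z^{2n}$ within distance $r\sqrt{2n}$ of $\Omega$. Put $w_j=\exp(-|z-p_j|^2/r^2)$. On $\Omega$ the sum $\sum w_j$ lies between two positive constants depending only on $n$.

Write $\|u\|_j^2=\int_\Omega|u|^2w_j$. This norm is equivalent to $\|u\|$, with constants depending on $r$. Let $h_j$ be the orthogonal projection of $v$ onto $A^2(\Omega)$ for this norm. By (2) we have $\|v-h_j\|_j\le r\|\bar\partial v\|_j$. Since $Pv=0$,
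$$\|h_j\|_j^2=\langle w_jv,h_j\rangle=\langle Pw_jv,h_j\rangle=\langle[P,w_j]v,h_j\rangle .$$
Hence $\|h_j\|_j\le C_r\|[P,w_j]v\|$. Summing the identities $\|v\|_j^2=\|v-h_j\|_j^2+\|h_j\|_j^2$ gives (3). ♠

**Theorem 1.** On a bounded pseudoconvex domain, $N$ is compact if and only if all the $[P,\bar z_j]$ are compact.

*Proof.* Suppose that the commutators are compact. The functions $g\in C(\overline\Omega)$ with $[P,g]$ compact form a closed unital algebra that is stable under conjugation. By the Stone–Weierstrass theorem this algebra is all of $C(\overline\Omega)$.

Let $\alpha_k$ be $(0,1)$-forms of norm at most one that tend weakly to zero. Then $v_k=S\alpha_k$ tends weakly to zero, is orthogonal to $A^2(\Omega)$, and satisfies $\|\bar\partial v_k\|\le1$. By (3), $\limsup\|v_k\|^2\le C_nr^2$ for every $r$. Thus $S$ is compact, and so is $N$. The other implication was recalled above. ♠

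## II. Estimates for the projection onto homogeneous polynomials

In this section $\Omega$ is bounded, balanced and pseudoconvex, and $d\ge2$. Let $\Pi=\Pi_d$ be the orthogonal projection of $L^2(\Omega)$ onto $V_d$, and put $\Pi^\perp=I-\Pi$. Constants $c,C$ are independent of $d$ and of the parameters $p,r$ below.

If $F\ge0$ satisfies $F(tz)=|t|^lF(z)$ with $l\ge0$, then
$$\int_\Omega F=\frac1{l+2n}\int_{|z|=1}F\rho^{-l-2n}.\tag{4}$$
Thus $\|\bar\partial v\|$ and $\||z|\bar\partial v\|$ are comparable for $v\in L_d$. Likewise $\|h/|z|\|\le C\|h\|$ for $h\in V_d$.

We regard functions on the projective space $\mathbf P=\mathbf P_{n-1}$ as functions of degree zero on $\Omega$. Given $p\in\mathbf P$, choose unitary coordinates with $p=[1:0:\dots:0]$, and put $\zeta=(z_2,\dots,z_n)/z_1$. The Fubini–Study distance $t_p$ from $p$ satisfies $|\zeta|=\tan t_p$.

The function $\phi(\zeta)=2\log\rho(1,\zeta)$ is plurisubharmonic, and it differs from $\log(1+|\zeta|^2)$ by a bounded function. For $v=z_1^d\tilde v(\zeta)$ and $G\ge0$, integration in $z_1$ gives
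$$\int_\Omega|v|^2G(\zeta)=\frac{\pi}{d+n}\int_{\mathbf C^{n-1}}|\tilde v|^2G\,e^{-(d+n)\phi}.\tag{5}$$
Moreover $|z||\bar\partial v|$ equals $|z_1|^d$ times the Fubini–Study length of $\bar\partial\tilde v$.

Put $k=n+2$, and for $0<r\le1$ put
$$W=W_{p,r}=\frac{1+|\zeta|^2}{1+|\zeta|^2/r^2}.$$
Then $r^2\le W\le1$, and $W$ is comparable to $(1+t_p^2/r^2)^{-1}$.

**Lemma 2.** For every Lipschitz $v\in L_d$,
$$\min_{h\in V_d}\int_\Omega|v-h|^2W^k\le Cr^2\int_\Omega|z|^2|\bar\partial v|^2W^{k-2}.\tag{6}$$

*Proof.* Let $\psi=\log(1+|\zeta|^2/r^2)$. Relative to the Fubini–Study metric, its Hessian has eigenvalue $r^{-2}W^2$ in the radial direction and $r^{-2}W$ in the others. Apply (2) on $\mathbf C^{n-1}$ to $\bar\partial\tilde v$, with the weight $(d-2)\phi+k\psi$. Since $d-2=d+n-k$, the density $e^{-(d-2)\phi-k\psi}$ is comparable to $W^ke^{-(d+n)\phi}$.

If $u$ is the solution, then $\tilde v-u$ is entire and square integrable against $(1+|\zeta|^2)^{-d-n}$. It is therefore a polynomial of degree at most $d$. Now (5) gives (6) with $h=z_1^d(\tilde v-u)$. ♠

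Taking $r=1$ shows that $\lambda_d\ge c$. We put $\sigma=\sigma_d=\lambda_d^{-1/2}$, so that $0<\sigma\le C$. By (1),
$$\|\Pi^\perp v\|\le\sigma\big\||z|\bar\partial v\big\|\tag{7}$$
for Lipschitz $v\in L_d$. We shall often apply (7) to $v=gh$, where $h\in V_d$ and $g$ is a function on $\mathbf P$ with Lipschitz constant $\operatorname{Lip}g$. Since $[g,\Pi]=\Pi^\perp g\Pi-(\Pi^\perp\bar g\Pi)^*$, we obtain
$$\|\Pi^\perp g\Pi\|+\|[g,\Pi]\|\le C\sigma\operatorname{Lip}g.\tag{8}$$

The next lemma says that $\Pi$ is local at the scale $\sigma$. It is an estimate of Agmon type; compare [Ch].

**Lemma 3.** If $g$ is real and $\operatorname{Lip}g\le1/(4\sigma)$, then $\|e^g\Pi e^{-g}\|\le2$.

*Proof.* By (7), $\|\Pi^\perp e^{\pm g}h\|\le\frac14\|e^{\pm g}h\|$ for $h\in V_d$. In particular the map $h\mapsto\Pi e^{-g}h$ is injective on $V_d$, and hence bijective.

Given $u\in L^2(\Omega)$, put $h=\Pi u$, and choose $h'\in V_d$ with $\Pi e^{-g}h'=\Pi e^gh$. Splitting the inner product into its parts in $V_d$ and $V_d^\perp$ gives
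$$|\langle e^gh,e^{-g}h'\rangle|\ge\Big(\frac{15}{16}-\frac1{16}\Big)\|e^gh\|\,\|e^{-g}h'\|.$$
The left side is $|\langle u,h'\rangle|\le\|e^gu\|\|e^{-g}h'\|$. Thus $\|e^g\Pi u\|\le\frac87\|e^gu\|$. ♠

We now prove a counterpart of Lemma 1. Fix a smooth radial function $\chi$ supported in the unit ball of $\mathbf C^{n-1}$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_{p,r}=\chi(\zeta/r)$ and
$$\Delta(r)=\sup_p\big\|W_{p,r}^{-k/2}\,[\chi_{p,r},\Pi]\,W_{p,r}^{-k/2}\big\|.\tag{9}$$

**Proposition 1.** There is $c_1>0$ such that $\sigma\le r/c_1$ whenever $0<r\le1$ and $\Delta(r)\le c_1$.

*Proof.* Let $v\in L_d$ be Lipschitz and orthogonal to $V_d$. Let $h$ be the minimizer in (6). It is a weighted orthogonal projection of $v$, so $\|W^{k/2}h\|\le\|W^{k/2}v\|$. Since $\chi_{p,r}\le2^kW^k$,
$$\begin{aligned}\int_\Omega\chi_{p,r}|v|^2&=\langle\chi_{p,r}(v-h),v\rangle+\langle[\chi_{p,r},\Pi]h,v\rangle\\&\le Cr\big\|W^{k/2-1}|z|\bar\partial v\big\|\,\|W^{k/2}v\|+\Delta(r)\|W^{k/2}v\|^2.\end{aligned}$$
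Integrate over $p$ with respect to the invariant measure on $\mathbf P$. We have $\int\chi_{p,r}\,dp\ge cr^{2n-2}$. Since $k-2=n$, we also have $\int W^k\,dp\le\int W^{k-2}\,dp\le Cr^{2n-2}$. The Cauchy–Schwarz inequality yields
$$\|v\|^2\le C_1r\big\||z|\bar\partial v\big\|\,\|v\|+C_1\Delta(r)\|v\|^2 .$$
Take $c_1=1/(2C_1)$. ♠

## III. Proof of the main theorem

Fix $m$; constants may now depend on it. Pseudoconvexity is not used in this section until Proposition 3.

Let $\Lambda$ be a linear functional on $V_{m+d}$. For $F\in V_m$ define $\Lambda_F\in V_d$ by $\langle h,\Lambda_F\rangle=\Lambda(Fh)$. For real-valued $f=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ of bidegree $(m,m)$, put
$$Q_f(\Lambda)=\sum c_{\alpha\beta}\langle\Lambda_{z^\beta},\Lambda_{z^\alpha}\rangle .\tag{10}$$
A term $F\overline G$ in $f$ contributes $\langle\Lambda_G,\Lambda_F\rangle$. The following lemma is a version of [CD2, Proposition 2].

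**Lemma 4.** The product $fK_d$ is a squared norm if and only if $Q_f\ge0$. If $Q_f$ is positive definite, then $fK_d=|h|^2$, where the components of $h$ form a basis of $V_{m+d}$.

*Proof.* Write $fK_d=\sum E_{\mu\nu}z^\mu\bar z^\nu$. Expanding (10) in the basis $\Phi^d$ gives $Q_f(\Lambda)=\sum E_{\mu\nu}\Lambda(z^\mu)\overline{\Lambda(z^\nu)}$. Both assertions follow by diagonalizing $(E_{\mu\nu})$. ♠

Suppose that $\Lambda(s)=\int_\Omega s\bar u$, where $\bar z^\alpha u\in L_d$ for all $|\alpha|=m$. Then $\Lambda_F=\Pi\overline Fu$, and therefore
$$Q_f(\Lambda)=\int_\Omega f|u|^2-\sum c_{\alpha\beta}\langle\Pi^\perp\bar z^\beta u,\Pi^\perp\bar z^\alpha u\rangle .\tag{11}$$

The form $Q_{|z|^{2m}}$ is positive definite. Hence there is a least $\epsilon_d\ge0$ such that
$$Q_f\ge-\epsilon_d\,\Big(\max_{|z|=1}f\Big)\,Q_{|z|^{2m}}\quad\text{for all } f\ge0 \text{ of bidegree }(m,m).\tag{12}$$

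**Lemma 5.** If $\Omega$ has the positivity property, then $\epsilon_d\to0$.

*Proof.* Fix $\epsilon>0$. The polynomials $f+\epsilon|z|^{2m}$ with $0\le f\le|z|^{2m}$ form a compact subset of the open convex cone of positive polynomials of bidegree $(m,m)$. This subset lies in the convex hull of finitely many positive polynomials $f_j$. For large $d$ all the $Q_{f_j}$ are nonnegative, and then $\epsilon_d\le\epsilon$. ♠

Our aim is the lower bound $\epsilon_d\ge c\sigma_d^2$. Proposition 2 will give it when $\sigma_d$ stays away from zero, and Proposition 3 when $\sigma_d$ is small.

Write $K_d(z,w)=\sum_i\Phi_i^d(z)\overline{\Phi_i^d(w)}$. For $w\ne0$ let $e_w$ be the unit vector $K_d(\cdot,w)/K_d(w,w)^{1/2}$. We write $1_A$ for the indicator function of $A\subset\mathbf P$.

**Proposition 2.** Let $\Omega$ be bounded and balanced, and let $m\ge4$. Suppose that $\epsilon_d\to0$ along a sequence of degrees. Then the following hold along this sequence.

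(a) $\|[g,\Pi_d]\|\to0$ for every continuous function $g$ on $\mathbf P$.

(b) $\|1_Be_w\|\to0$ for every $w\neq0$ and every compact $B\subset\mathbf P$ not containing $[w]$.

*Proof.* Let $p\ne q$ be points of $\mathbf P$. Choose linear forms $\ell,\ell'$ and compact neighborhoods $A$ of $p$ and $B$ of $q$ with two properties. First, $\ell$ has no zero on $A\cup B$. Second, the images of $A$ and $B$ under $\xi=\ell'/\ell$ are disjoint. Constants in this proof depend on these choices.

For $0<\theta<1$, divide each of $A$ and $B$ into at most $C\theta^{-2}$ Borel sets on which $\xi$ oscillates by at most $\theta$. Take pieces $A'\subset A$ and $B'\subset B$, and values $\xi'\in\xi(A')$ and $\xi''\in\xi(B')$. Put $a=\ell'-\xi''\ell$ and $b=\ell'-\xi'\ell$. Over $A'$ we have $|a|\ge c|z|$ and $|b|\le C\theta|z|$. Over $B'$ the roles of $a$ and $b$ are exchanged. We test (12) with
$$f=|\ell|^{2m-8}(a^2\bar b^2+\bar a^2b^2)^2=F\overline G+G\overline F+2|H|^2,$$
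where $F=\ell^{m-4}a^4$, $G=\ell^{m-4}b^4$ and $H=\ell^{m-4}a^2b^2$.

Let $u',u''$ be unit vectors in $L^2(\Omega)$ vanishing off $A'$ and $B'$ respectively. Put
$$\Lambda(s)=\langle s/F,u'\rangle+\langle s/G,u''\rangle .$$
Then, in norm,
$$\Lambda_F=\Pi u'+O(\theta^4),\quad\Lambda_G=\Pi u''+O(\theta^4),\quad\Lambda_H=O(\theta^2),\quad\Lambda_{z^\alpha}=O(1).$$
By (12), $\operatorname{Re}\langle\Pi u'',\Pi u'\rangle\ge-C(\theta^4+\epsilon_d)$. The phase of $u''$ is arbitrary, so $\|1_{A'}\Pi1_{B'}\|\le C(\theta^4+\epsilon_d)$.

The pieces turn $1_A\Pi1_B$ into a block matrix with at most $C\theta^{-2}$ rows and columns. Hence
$$\|1_A\Pi1_B\|\le C(\theta^2+\epsilon_d\theta^{-2}).$$
Since $\theta$ is arbitrary, $\|1_A\Pi_d1_B\|\to0$. By a finite covering, the same is true for any two disjoint compact sets.

We pass to commutators as in Kasparov's lemma (see [HR]). Let $g$ be real and continuous, and let $\delta>0$. Put $E_j=\{j\delta\le g<(j+1)\delta\}$ and $g'=\sum j\delta1_{E_j}$. Then
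$$[g',\Pi]=\sum_{i,j}(i-j)\delta\,1_{E_i}\Pi1_{E_j}.$$
The terms with $|i-j|\ge2$ tend to zero. Those with $i-j=1$ have a sum of norm at most $\delta$, as do those with $i-j=-1$. Since $|g-g'|\le\delta$, we get $\limsup\|[g,\Pi_d]\|\le4\delta$. This proves (a).

For (b) take $p=[w]$ and $A'=\{p\}$. Replace the first term of $\Lambda(s)$ by $s(w)/(F(w)K_d(w,w)^{1/2})$. The four estimates above then hold with $e_w$ in place of $\Pi u'$. They give $\|1_{B'}e_w\|\le C(\theta^4+\epsilon_d)$, and we sum over the pieces and cover as before. ♠

**Proposition 3.** Let $\Omega$ be bounded, balanced and pseudoconvex, and let $m\ge2$. There are $\sigma_0,c>0$ such that $\epsilon_d\ge c\sigma_d^2$ whenever $d\ge2$ and $\sigma_d\le\sigma_0$.

*Proof.* Take $\sigma_0\le\min(1,1/c_1)$. Put $\gamma=\epsilon_d^{1/2}+\sigma^{3/2}$ and $\delta=\gamma/\sigma$. It suffices to show that $\delta\ge c$, and then to decrease $\sigma_0$. We may thus assume that $\sigma^{1/2}\le\delta\le1$.

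Fix $p\in\mathbf P$. Choose smooth functions $\theta_0,\theta_1,\theta_2$ of $|\zeta|$, with values in $[0,1]$ and support in $|\zeta|<1$. We require that $\theta_0=1$ for $|\zeta|\le1/2$, and that $\theta_{j+1}=1$ near the support of $\theta_j$.

Let $\eta$ be one of the functions $\zeta_j$ or $-i\zeta_j$, and put $x=\theta_2\operatorname{Re}\eta$. The functions $x$ so obtained are the real components of $\theta_2\zeta$. Let $X=\Pi x\Pi$ and $\Theta=\Pi\theta_0\Pi$, acting on $V_d$. Both are self-adjoint of norm at most one.

*Step 1.* Let $a\in[-1,1]$ and $y=\bar\eta-a$. Since $m\ge2$, the function
$$f=|z_1|^{2m}(\operatorname{Re}\eta-a)^2=\tfrac14|z_1|^{2m}(y^2+2|y|^2+\bar y^2)$$
is a nonnegative polynomial of bidegree $(m,m)$. For $h\in V_d$ apply (11) and (12) to $u=\theta_1h/\bar z_1^m$. We obtain
$$\tfrac12\|\Pi^\perp y\theta_1h\|^2+\tfrac12\operatorname{Re}\langle\Pi^\perp y^2\theta_1h,\Pi^\perp\theta_1h\rangle\le\|(x-a)h\|^2+C\epsilon_d\|h\|^2 .$$

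Let $E=\{\theta_1\ne1\}$. Both $\bar\partial\theta_1$ and $\bar\partial(y\theta_1-2x)$ vanish off $E$. By (7),
$$\|\Pi^\perp\theta_1h\|+\|\Pi^\perp y\theta_1h-2\Pi^\perp xh\|\le C\sigma\|1_Eh\|.$$
Also $\|\Pi^\perp y^2\theta_1h\|+\|\Pi^\perp xh\|\le C\sigma\|h\|$. The left side of the inequality obtained from (11) and (12) is therefore at least $2\|\Pi^\perp xh\|^2-C\sigma^2\|1_Eh\|\|h\|$. On the right side we have $\|(x-a)h\|^2=\|(X-a)h\|^2+\|\Pi^\perp xh\|^2$. Hence
$$\|\Pi^\perp xh\|^2\le\|(X-a)h\|^2+C\epsilon_d\|h\|^2+C\sigma^2\|1_Eh\|\,\|h\|.\tag{13}$$

Now take $h=\Theta v$ with $v\in V_d$. Since $\theta_0=0$ on $E$, we have $1_Eh=-1_E\Pi^\perp\theta_0v$, whose norm is at most $C\sigma\|v\|$. By (8), the commutator
$$[X,\Theta]=\Pi\theta_0\Pi^\perp x\Pi-\Pi x\Pi^\perp\theta_0\Pi$$
has norm at most $C\sigma^2$. With $G=\Pi^\perp x\Theta$, inequality (13) yields
$$\|Gv\|\le\|(X-a)v\|+C\gamma\|v\|\qquad(v\in V_d,\ |a|\le1).\tag{14}$$

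*Step 2.* Write $v=\sum v_j$, where $v_j$ lies in the spectral subspace of $X$ for the interval $[j\gamma,(j+1)\gamma)$. Choosing $a$ in that interval, we get $\|Gv_j\|\le C\gamma\|v_j\|$ from (14). Since $\gamma\le\sigma$, we have $\sum_j(\sigma^2+j^2\gamma^2)^{-1}\le C/(\sigma\gamma)$. By the Cauchy–Schwarz inequality,
$$\|Gv\|\le\frac{C\gamma}{\sqrt{\sigma\gamma}}\Big(\sum_j(\sigma^2+j^2\gamma^2)\|v_j\|^2\Big)^{1/2}\le C\delta^{1/2}\big(\sigma\|v\|+\|Xv\|\big).\tag{15}$$

Put $g=t_p/(4\sigma)$, and take $v=\Pi e^{-g}u$ with $\|u\|\le1$. Both $|x|e^{-g}$ and $(1-\theta_0)e^{-g}$ are at most $C\sigma$. Together with (8), this gives $\|Xv\|\le C\sigma$ and $\|v-\Theta v\|\le C\sigma$. By (15) and (8),
$$\|\Pi^\perp xv\|\le C\delta^{1/2}\sigma+C\sigma^2\le C\delta^{1/2}\sigma .$$
Since $[x,\Pi]=\Pi^\perp x\Pi-(\Pi^\perp x\Pi)^*$, it follows that
$$\|e^{-g}[x,\Pi]e^{-g}\|\le C\delta^{1/2}\sigma .\tag{16}$$

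*Step 3.* Put $r=c_1\sigma/2\le1/2$ and
$$I(s)=\|e^{sg}[\chi_{p,r},\Pi]e^{sg}\|.$$
We have $\chi_{p,r}=\theta_0\,\chi(\theta_2\zeta/r)$. Express $\chi$ as a Fourier integral, and use the identity
$$[e^{iY},\Pi]=i\int_0^1e^{isY}[Y,\Pi]e^{i(1-s)Y}\,ds,$$
where $Y$ is a real linear combination of the functions $x/r$. The factors $e^{isY}$ are unitary and commute with $e^{-g}$. From (16) and $\|[\theta_0,\Pi]\|\le C\sigma$ we obtain
$$I(-1)\le C\sigma+C\delta^{1/2}\sigma/r\le C\delta^{1/2}.$$

On the support of $\chi_{p,r}$ we have $g\le C$. Lemma 3 therefore bounds $e^g\chi_{p,r}\Pi e^g=(e^{2g}\chi_{p,r})(e^{-g}\Pi e^g)$ and its adjoint, so $I(1)\le C$. By the three lines theorem,
$$I(1/2)\le I(1)^{3/4}I(-1)^{1/4}\le C\delta^{1/8}.$$

Finally $W^{-k/2}\le Ce^{g/2}$, because $r$ is a fixed multiple of $\sigma$. All constants are uniform in $p$, so $\Delta(r)\le C\delta^{1/8}$. But $\sigma>r/c_1$, and Proposition 1 gives $\Delta(r)>c_1$. Thus $\delta\ge c$. ♠

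We are ready for the main theorem.

**Theorem 2.** Let $\Omega$ be a bounded pseudoconvex balanced domain, and let $m\ge4$. There are $c,C>0$ such that the following hold for every $d\ge2$.

1. If $f$ is positive of bidegree $(m,m)$ and $\kappa(f)\le c\lambda_d$, then $fK_d=|h|^2$, where the components of $h$ form a basis of $V_{m+d}$.
2. There is a positive $f$ of bidegree $(m,m)$ with $\kappa(f)\le C\lambda_d$ for which $fK_d$ is not a squared norm.

The domain has the positivity property if and only if $\lambda_d\to\infty$.

*Proof.* The argument for part 1 works for every $m$. Each functional on $V_{m+d}$ is given by $u=s/|z|^{2m}$ for some $s\in V_{m+d}$. Since $s$ is holomorphic, $|z||\bar\partial(\bar z^\beta u)|\le C|z|^m|u|$. The coefficients of $f$ are at most $C\max f$, where extrema are taken over the unit sphere. By (7) and (11),
$$Q_f(\Lambda)\ge\big(\min f-C\sigma^2\max f\big)\,\big\||z|^mu\big\|^2 .$$
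Part 1 now follows from Lemma 4.

Next we claim that $\epsilon_d$ is bounded away from zero for the degrees with $\sigma_d>\sigma_0$. Otherwise $\epsilon_d\to0$ along a sequence of such degrees. Fix $r=c_1\sigma_0/2$. The functions $\chi_{p,r}$ form a compact subset of $C(\mathbf P)$, and $W\ge r^2$. Hence $\Delta(r)\to0$ by Proposition 2(a). Proposition 1 then gives $\sigma_d\le\sigma_0/2$, a contradiction.

Since $\sigma_d\le C$, the claim and Proposition 3 show that $\epsilon_d\ge c/\lambda_d$ for all $d\ge2$. Put $\epsilon=c/(2\lambda_d)$. By the definition of $\epsilon_d$, there is $f_0$ with $0\le f_0\le|z|^{2m}$ such that $Q_f$ takes a negative value for $f=f_0+\epsilon|z|^{2m}$. We have $\kappa(f)\le1+1/\epsilon\le C\lambda_d$, which proves part 2.

If $\lambda_d\to\infty$, then part 1, for all $m$, gives the positivity property. Conversely, that property gives $\epsilon_d\to0$ by Lemma 5, and hence $\lambda_d\to\infty$. ♠

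For $m=2$ or $3$, Proposition 3 shows that part 2 holds once $\lambda_d$ exceeds a constant. For $m=1$, every positive $f$ is already a squared norm.

## IV. Compactness, finite type, and an example

For a bounded balanced domain, $A^2(\Omega)$ is the orthogonal sum of the $V_d$. Functions or forms belonging to different characters of the circle action are orthogonal. Thus $v\in L_d$ and $v\perp V_d$ imply $v\perp A^2(\Omega)$.

**Theorem 3.** A bounded balanced domain with continuous Minkowski function has the positivity property if and only if it is pseudoconvex and $N$ is compact.

*Proof.* Suppose that $\Omega$ is pseudoconvex and $N$ is compact. Let $v_d\in L_d$ be Lipschitz and orthogonal to $V_d$, with $\|\bar\partial v_d\|=1$. The forms $\bar\partial v_d$ are orthonormal, so $v_d=S\bar\partial v_d\to0$. By (4), $\lambda_d\to\infty$, and Theorem 2 applies.

Conversely, assume the positivity property. We first prove pseudoconvexity. For $t<1$ the set $\{\rho\le t\}$ is compact in $\Omega$, and the Bergman kernel is bounded there on the diagonal. Hence
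$$K_d(z,z)\le C_t\,(\rho(z)/t)^{2d}.$$
Now let $\rho(w)=1$. By Lemma 5 and Proposition 2(b), for large $d$ at least half of the squared norm of $e_w$ lies over a neighborhood of $[w]$ that shrinks to $[w]$. So $|e_w|^2\ge1/(2\operatorname{vol}\Omega)$ at some point of $\Omega$ over that neighborhood. We have $K_d(z,z)\ge|e_w(z)|^2$. Rescaling the point to $\rho=1$ and rotating it gives $w_d\to w$ with $K_d(w_d,w_d)\ge c$.

Let $\psi_j$ be the upper semicontinuous regularization of $\sup_{d\ge j}\frac1{2d}\log K_d(z,z)$. It is plurisubharmonic. The lower bound and homogeneity give $\psi_j\ge\log\rho$, and the upper bound shows that $\psi_j$ decreases to $\log\rho$. Thus $\Omega$ is pseudoconvex, and $\sigma_d\to0$ by Theorem 2.

For a unit vector $h\in V_d$ put $u=\bar z_jh/\rho^2\in L_{d-1}$. Integration along rays gives
$$\|u-\bar z_jh\|=\|(1-\rho^2)u\|\le C/d.$$
Given $\epsilon>0$, continuity of $\rho$ provides a function $b$, smooth away from $0$, with $b(tz)=t^{-1}b(z)$ and $|b-\bar z_j/\rho^2|\le\epsilon/|z|$. Applying (7) to $bh\in L_{d-1}$, we find
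$$\|(I-P)\bar z_jh\|\le C/d+C\epsilon+C_b\,\sigma_{d-1}.$$
Thus the norm of $(I-P)\bar z_j$ on $V_d$ tends to zero. The $V_d$ are finite dimensional, and their images are mutually orthogonal. Hence $[P,\bar z_j]=-(I-P)\bar z_jP$ is compact. By Theorem 1, so is $N$. ♠

On a bounded convex domain, $N$ is compact exactly when the boundary contains no analytic disc [FS1]. We conclude:

**Corollary.** The open unit ball of a norm on $\mathbf C^n$ has the positivity property if and only if its boundary contains no analytic disc.

This criterion fails without convexity. Wang, Yuan and Zhang [WYZ] construct a smooth pseudoconvex complete Reinhardt domain in $\mathbf C^3$ with compact $N$ and a disc in its boundary.

Let $d_0(f)$ be the least integer such that $fK_d$ is a squared norm for all $d\ge d_0(f)$, or $\infty$ if there is none. We prove Theorem 4 in a more precise form.

**Theorem 4.** Let $\Omega$ be a smoothly bounded pseudoconvex balanced domain. Let $m\ge4$, and let $f$ range over the positive polynomials of bidegree $(m,m)$.

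1. If a subelliptic estimate of order $s$ holds on $(0,1)$-forms, then $d_0(f)\le C\kappa(f)^{1/(2s)}$.
2. If $d_0(f)\le C\kappa(f)^M$ for all $f$, then $\Omega$ is of finite type at most $2M$.

Finite type implies a subelliptic estimate [C1], and in $\mathbf C^2$ type $\tau$ gives the order $1/\tau$ (see [CD4]). The statement in the introduction follows.

*Proof.* Let $v\in L_d$ be Lipschitz and orthogonal to $V_d$, and put $u=N\bar\partial v$. Then $\bar\partial u=0$ and $\bar\partial^*u=v$. The subelliptic estimate therefore bounds the Sobolev norm $\|u\|_s$ by $C\|v\|$.

If $R_\theta$ is multiplication by $e^{i\theta}$, then $R_\theta^*u=e^{id\theta}u$. Interpolation between $L^2$ and $W^1$ gives $\|R_\theta^*u-u\|\le C|\theta|^s\|u\|_s$. Taking $\theta=\pi/d$, we get $\|u\|\le Cd^{-s}\|v\|$. Hence
$$\|v\|^2=\langle\bar\partial v,u\rangle\le Cd^{-s}\|\bar\partial v\|\,\|v\|.$$
Thus $\lambda_d\ge cd^{2s}$, and part 1 follows from Theorem 2.

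For part 2 we use discs close to the boundary, as in Catlin's necessity theorem [C2]. By [HJ], $\rho$ is smooth away from $0$. By homogeneity, $\rho-1$ is then a defining function. Let $\Gamma$ be a holomorphic curve of multiplicity $\nu$ with $\Gamma(0)=w\in b\Omega$. Suppose that $|\rho(\Gamma(t))-1|\le C|t|^\mu$ with $\mu>\nu$. We must show that $\mu/\nu\le2M$.

The leading coefficient of $\Gamma-w$ is complex tangential, whereas $w$ is not. So the distance from $[\Gamma(t)]$ to $[w]$ is at least $c|t|^\nu$ for small $t$.

Let $d$ be large, $|t|=d^{-1/\mu}$ and $z=\Gamma(t)$. For a suitable $C'$, the balls of radius $1/d$ about $z'=(1-C'/d)z$ and $w'=(1-C'/d)w$ lie in $\Omega$. Let $\varphi_{z'},\varphi_{w'}$ be their indicator functions, divided by their volume. By the mean value property, $K_d(z',w')=\langle\Pi\varphi_{w'},\varphi_{z'}\rangle$. Lemma 3 with $g=t_{[w]}/(4\sigma)$, together with homogeneity, gives
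$$|K_d(z,w)|\le C\|e^g\varphi_{w'}\|\,\|e^{-g}\varphi_{z'}\|\le Cd^{2n}\exp(-c\,d^{-\nu/\mu}/\sigma_d).$$
By the maximum principle in $t$, the same bound holds for $K_d(w,w)$.

On the other hand, the Ohsawa–Takegoshi theorem [OT] extends square integrable holomorphic functions from $\Omega\cap\mathbf Cw$ to $\Omega$, with a uniform bound on the norm. Extend $tw\mapsto t^d$, and take the homogeneous part of degree $d$. This gives $h\in V_d$ with $h(w)=1$ and $\|h\|\le C$, so $K_d(w,w)\ge c$. Therefore
$$\lambda_d\le Cd^{2\nu/\mu}(\log d)^2.\tag{17}$$

The polynomial in part 2 of Theorem 2 satisfies $d<d_0(f)\le C\lambda_d^M$. Comparison with (17) gives $\mu/\nu\le2M$. ♠

The following example shows that continuity of $\rho$ cannot be dropped from Theorem 3.

**Example.** There is a bounded pseudoconvex balanced domain in $\mathbf C^2$ that has the positivity property, with $d_0(f)\le C_m\kappa(f)$, and on which $N$ is not compact.

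*Proof.* Put $a_j=2^{-j}$, $d_j=100^j$ and $c_0=1-\sum_{j\ge1}1/d_j$. Define
$$\log\rho(z)=c_0\log|z|+\sum_{j\ge1}\frac1{d_j}\log\max\big(|z_2-a_jz_1|,\ e^{-d_j}|z_1|\big).$$
This function is plurisubharmonic. With $\zeta=z_2/z_1$, the discs $|\zeta-a_j|<2^{-j-2}$ are disjoint, and it follows that $\log\rho-\log|z|$ is bounded. Thus $\Omega=\{\rho<1\}$ is bounded, balanced and pseudoconvex.

Apply (2) and (5) with the weight $(d+2)\phi$, taking $\psi=c_0(d+2)\log(1+|\zeta|^2)$. This gives $\lambda_d\ge c_0(d+2)$. The assertions about positivity follow from Theorem 2.

Let $j$ be large. On the disc $D_j=\{|\zeta-a_j|<e^{-d_j/4}\}$, the terms of $\log\rho(1,\zeta)$ other than the $j$-th have a sum with uniformly bounded gradient. Hence on $D_j$
$$\log\rho(1,\zeta)=\max\big(d_j^{-1}\log|\zeta-a_j|,\,-1\big)+b_j+O(e^{-d_j/4}),$$
where $b_j$ is a constant with $|b_j|<1/20$.

Let $R$ be the annulus $\frac13<\log|z_1|<\frac23$, and let $T_j=\{z\in\Omega:z_1\in R,\ \zeta\in D_j\}$. In the coordinates $z_1$ and $w=(\zeta-a_j)(e^{b_j}z_1)^{d_j}$ we have
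$$R\times\{|w|<1/2\}\subset T_j\subset R\times\{|w|<2\}.$$
In particular $\zeta$ stays away from the boundary of $D_j$ on $T_j$. So $T_j$ is open and closed in $\Omega\cap\{z_1\in R\}$.

Let $J_j$ be the holomorphic Jacobian determinant of $z\mapsto(z_1,w)$. Fix a nonzero $\beta\in C_0^\infty(R)$. Put $v_j=\beta(z_1)J_j$ on $T_j$, and $v_j=0$ elsewhere. Then $v_j$ is smooth on $\Omega$, and the change of variables gives
$$\|\bar\partial v_j\|\le C,\qquad\|(I-P)v_j\|^2\ge\frac\pi4\operatorname{dist}\big(\beta,A^2(R)\big)^2>0 .$$
The forms $\bar\partial v_j$ have disjoint supports, so they tend weakly to zero. But $S\bar\partial v_j=(I-P)v_j$ does not tend to zero. Thus $S$, and hence $N$, is not compact. ♠

## V. Restatement in terms of line bundles

Let $\mathbf U$ be the universal line bundle over $\mathbf P_{n-1}$, and let $\mathbf H$ be its dual. As explained in [CD2], a positive polynomial of bidegree $(m,m)$ defines a metric on $\mathbf U^m$. The number $\kappa(f)$ measures how far this metric is from a multiple of the Euclidean one.

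The Minkowski function of a bounded pseudoconvex balanced domain defines a bounded, possibly discontinuous, metric on $\mathbf H$ with nonnegative curvature current. By (5), $L_d$ is a space of square integrable sections of $\mathbf H^d$, and $V_d$ consists of the holomorphic ones. The number $\lambda_d$ is the first positive eigenvalue of the Kodaira Laplacian $\bar\partial^*\bar\partial$ on these sections, with the Fubini–Study metric on forms.

A metric on $\mathbf U^{m+d}$ is the holomorphic pullback of the Euclidean metric on a universal bundle exactly when it is given by a squared norm. Theorem 2 therefore takes the following form.

**Theorem 5.** Let $\Omega$, $m$, $c$, $C$ be as in Theorem 2, and let $d\ge2$. If $\kappa(f)\le c\lambda_d$, then
$$(\mathbf U^m,f)\otimes(\mathbf U^d,K_d)$$
is the pullback of a universal bundle, with its Euclidean metric, under a holomorphic embedding of $\mathbf P_{n-1}$. For some $f$ with $\kappa(f)\le C\lambda_d$, it is not such a pullback under any holomorphic mapping.

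## References

[C1] D. Catlin, Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains, Ann. of Math. 126 (1987), 131–191.

[C2] D. Catlin, Necessary conditions for subellipticity of the $\bar\partial$-Neumann problem, Ann. of Math. 117 (1983), 147–171.

[CD1] D. Catlin and J. D'Angelo, A stabilization theorem for Hermitian forms and applications to holomorphic mappings, Math. Res. Lett. 3 (1996), 149–166.

[CD2] D. Catlin and J. D'Angelo, Positivity conditions for bihomogeneous polynomials, Math. Res. Lett. 4 (1997), 555–567.

[CD3] D. Catlin and J. D'Angelo, An isometric imbedding theorem for holomorphic bundles, Math. Res. Lett. 6 (1999), 43–60.

[CD4] D. Catlin and J. D'Angelo, Subelliptic estimates, arXiv:0906.0009.

[CF] M. Christ and S. Fu, Compactness in the $\bar\partial$-Neumann problem, magnetic Schrödinger operators, and the Aharonov–Bohm effect, Adv. Math. 197 (2005), 1–40.

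[Ch] M. Christ, On the $\bar\partial$ equation in weighted $L^2$ norms in $\mathbf C^1$, J. Geom. Anal. 1 (1991), 193–230.

[CS] M. Çelik and S. Şahutoğlu, Compactness of the $\bar\partial$-Neumann operator and commutators of the Bergman projection with continuous functions, arXiv:1211.5022.

[De] J.-P. Demailly, Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

[DZ] A. Drouot and M. Zworski, A quantitative version of the Catlin–D'Angelo–Quillen theorem, arXiv:1205.3248.

[FS1] S. Fu and E. Straube, Compactness of the $\bar\partial$-Neumann problem on convex domains, J. Funct. Anal. 159 (1998), 629–641.

[FS2] S. Fu and E. Straube, Compactness in the $\bar\partial$-Neumann problem, arXiv:math/9912122.

[HJ] P. Haridas and J. Janardhanan, A note on the smoothness of the Minkowski function, arXiv:1805.11023.

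[Ho] L. Hörmander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89–152.

[HR] N. Higson and J. Roe, Analytic K-Homology, Oxford University Press, 2000.

[OT] T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197–204.

[Q] D. Quillen, On the representation of Hermitian forms as sums of squares, Invent. Math. 5 (1968), 237–242.

[Sa] S. Şahutoğlu, Localization of compactness of Hankel operators on pseudoconvex domains, arXiv:1110.1823.

[SZ] S. Şahutoğlu and Y. Zeytuncu, On compactness of Hankel and the $\bar\partial$-Neumann operators on Hartogs domains in $\mathbf C^2$, arXiv:1510.07924.

[TY] W.-K. To and S.-K. Yeung, Effective isometric embeddings for certain Hermitian holomorphic line bundles, J. London Math. Soc. 73 (2006), 607–624.

[V] D. Varolin, Geometry of Hermitian algebraic functions. Quotients of squared norms, Amer. J. Math. 130 (2008), 291–315.

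[WYZ] Q. Wang, Y. Yuan and X. Zhang, Analytic discs and compactness of the $\bar\partial$-Neumann operator, arXiv:2609.01561.
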